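\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Lma}{Lemma}[section]
\newtheorem{Prp}[Lma]{Proposition}
\newtheorem{Thm}[Lma]{Theorem}
\newtheorem{Cor}[Lma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lma]{Definition}

\newcommand{\HA}{\mathrm{HA}}
\newcommand{\IID}[1]{\widehat{\mathrm{ID}}{}^{\mathrm{i}}_{#1}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\fS}{\mathsf{S}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\limp}{\rightarrow}
\newcommand{\liff}{\leftrightarrow}
\newcommand{\rea}{\mathrel{\underline{\mathrm{r}}}}
\newcommand{\Rea}{\mathrel{\underline{\mathrm{R}}}}
\newcommand{\seq}[1]{\langle #1 \rangle}

\title{Conservativity of fixpoints over intuitionistic arithmetic
by many-valued realizability}
\author{Claude}
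\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of Arai's theorem that $\IID1$, intuitionistic
  arithmetic with fixpoints for all strictly positive operator forms, is
  conservative over Heyting arithmetic ($\HA$). The proof is a single
  realizability interpretation of $\IID1$ in $\HA$ in which application is
  many-valued. A computation may then return all witnesses of an existential
  statement instead of choosing one. This makes a given arithmetic sentence
  equivalent to its own realizability without any forcing, and leaves the
  realizers of fixpoint predicates explicitly definable. Beyond elementary
  coding, only Kleene's enumeration and $s$-$m$-$n$ theorems are assumed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\Phi(P;\vec{x})$ be a formula of arithmetic with an additional relation
symbol $P$, whose arity is the number of free variables $\vec{x}$. It is a
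\emph{strictly positive operator form} if $P$ never occurs within the
antecedent of an implication, negations being counted as implications. The
theory $\IID1$ adds to Heyting arithmetic ($\HA$), for each such $\Phi$, a
relation symbol $\I_\Phi$ and the axiom
\begin{align}\label{eq:fix}
  \forall \vec{x}\,(\I_\Phi(\vec{x}) \liff \Phi(\I_\Phi;\vec{x})),
\end{align}
and has induction for all formulae of the enlarged language. Performing this
extension $n$ times gives $\IID{n}$. With classical logic these axioms prove
the consistency of Peano arithmetic. With intuitionistic logic they prove no
new arithmetic sentence.

The first result of this kind is due to Buchholz~\cite{Buchholz}, who treated
implication-free operator forms and almost negative sentences.
Arai~\cite{Arai98} removed the restriction on sentences by means of Goodman's
theorem. R\"uede and Strahm~\cite{RS} admitted all strictly positive operator
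forms and obtained conservativity for negative and $\Pi^0_2$ sentences. They
use realizability, following Buchholz in~\cite{BFPS}, to pass to
\emph{accessibility forms} $A(z) \land \forall w (B(z,w) \limp P(w))$.

The full theorem, for all $\IID{n}$, was proved by Arai~\cite{Arai11} in 2011.
His proof eliminates cuts from infinitary derivations with ordinal bounds
below $\varepsilon_0$ and formalises this process in $\HA$. Granberg Olsson
and Leigh~\cite{GOL} (see also~\cite{GO}) gave a second proof for $\IID1$.
They pass to the logic of partial terms, reduce to almost negative operator
forms by realizability, and define fixpoints for these by diagonalising a
hierarchy of satisfaction predicates. To get back from realizability to truth
they invoke a theorem of van den Berg and van Slooten~\cite{BS}, whose proof
adds choice functions by forcing and then uses them as oracles.

The closest antecedent of the present proof is a digression in the
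introduction of Arai's~\cite{Arai15}. He observes there that an accessibility
form has a fixpoint definable in $\HA$, namely `$A$ holds at the end of every
finite $B$-path from $z$'. He then considers combining realizability with
forcing to obtain the full theorem, and notes the obstacle that forcing does
not preserve accessibility forms.

Our observation is that forcing is not needed. In proofs of Goodman's theorem
it serves to choose one witness for each true existential statement, as is
required to realize the axiom of choice. But $\IID1$ has no axiom of choice.
We therefore let an application $e \cdot a$ have many values, and ask of a
realizer $e$ of $\psi \limp \chi$ that, for each realizer $a$ of $\psi$,
\begin{center}
  $e \cdot a$ has some value, and all values of $e \cdot a$ realize $\chi$.
\end{center}
A computation with access to a suitable arithmetic predicate can now return
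\emph{all} witnesses of a true existential statement. Moreover, the
existential half of the displayed condition does not mention $\chi$, so
strictly positive operator forms are still turned into accessibility forms.
The theorem thus follows from one interpretation of $\IID1$ in $\HA$, with no
cut elimination, ordinals, partial terms, formula hierarchy, diagonalisation
or forcing.

The ingredients have their own history. Inhabited sets all of whose members
are realizers occur in Lifschitz' realizability~\cite{Lifschitz}.
Nondeterministic application is studied by Cohen, Abreu Faro and
Tate~\cite{CFT}, and many-valued oracles by Kihara~\cite{Kihara}. Our
application is given by the enumeration operators of Friedberg and
Rogers~\cite{FR}. The use of an oracle to make a sentence self-realizing goes
back to Goodman~\cite{Goodman} and Beeson~\cite{Beeson}, and
Lemma~\ref{lma:self} adapts the canonical realizers in~\cite{BS}.
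Section~\ref{sec:acc} reproves the facts about accessibility forms used
in~\cite{RS,Arai15}. What we have not found in the literature is the
replacement of forcing by many-valued application in a conservativity proof.

\subsection{Outline}

Section~\ref{sec:prel} fixes conventions. Section~\ref{sec:real} defines the
realizability interpretation, proves it sound, and shows that it agrees with
truth on a given sentence. Section~\ref{sec:acc} defines fixpoints of
accessibility forms, and section~\ref{sec:fix} uses them to
realize~\eqref{eq:fix}. The main result, Theorem~\ref{thm:main}, is assembled
in section~\ref{sec:conc}.

\section{Preliminaries}
\label{sec:prel}

Throughout, $\La$ is the language of arithmetic with symbols for all primitive
recursive functions, possibly extended by relation symbols. The extra relation
symbols matter only for Corollary~\ref{cor:iter}. The intuitionistic theory
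$\HA(\La)$ has the equality and successor axioms, the defining equations of
the function symbols, and induction for all of $\La$. Without extra relation
symbols it is a definitional extension of $\HA$ as formulated with $0$, $\fS$,
$+$ and $\times$.

The logical symbols are $\bot$, $\land$, $\limp$, $\forall$ and $\exists$, and
$\limp$ associates to the right. As is customary, $\psi \lor \chi$ abbreviates
$\exists z ((z = 0 \limp \psi) \land (z \neq 0 \limp \chi))$. The laws of
disjunction are then derivable, elimination by induction on $z$. Expanding
this abbreviation yields a provably equivalent formula and preserves strict
positivity, so nothing is lost for the fixpoint theories. We use a Hilbert
calculus whose rules are modus ponens and generalisation. Its axioms are
listed in the proof of Lemma~\ref{lma:sound}. Substitution of a term is
written $\psi(x/\tau)$ or $\psi(\tau)$, with bound variables renamed as
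necessary.

We fix a primitive recursive coding $\seq{x_0,\dotsc,x_{n-1}}$ of finite
sequences, with length $\lh(s)$ and total projections $(s)_i$. The relation
`$u$ is an entry of $s$' is primitive recursive and is expressed by an
equation. A \emph{$\Sigma$-formula} is one built from equations by $\land$,
$\exists$ and bounded universal quantification. The one result we quote is the
following form of Kleene's enumeration and $s$-$m$-$n$ theorems, whose
formalisation in $\HA$ is standard~\cite[Chapter~3]{TvD}.

\begin{Prp}\label{prp:kleene}
  There is a $\Sigma$-formula $W(e,a,b,s)$ such that for every
  $\Sigma$-formula $\sigma(\vec{x},a,b,s)$ there is a term $\tau(\vec{x})$
  with $\HA(\La) \vdash W(\tau(\vec{x}),a,b,s) \liff \sigma(\vec{x},a,b,s)$.
\end{Prp}

Here $W$ says that the $e$th partial recursive function is defined at
$\seq{a,b,s}$. The formula $\sigma$ is provably equivalent to one of the form
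$\exists y\,(\rho = 0)$, and $\tau(\vec{x})$ is an index of the search
for~$y$.

\section{Many-valued realizability}
\label{sec:real}

Fix a sentence $\varphi$ of $\La$. It will be the sentence to which the main
theorem is applied. Let $\varphi_0,\dotsc,\varphi_m$ be the subformulae that
literally occur in $\varphi$, let $\vec{x}_i$ list the free variables of
$\varphi_i$, and let $T(u)$ be
$\bigvee_{i \leq m} \exists \vec{x}_i\,(u = \seq{i,\vec{x}_i} \land \varphi_i)$.
Then
\begin{align}\label{eq:T}
  \HA(\La) \vdash T(\seq{i,\vec{x}_i}) \liff \varphi_i \qquad (i \leq m).
\end{align}
We do not assume that $T$ is decidable.

\subsection{Application and abstraction}

A formula is \emph{enumerable} if it is built from equations and formulae
$T(\tau)$, the latter treated as atoms, by $\land$, $\exists$ and bounded
universal quantification. An \emph{enumerable class} is an expression
$X = \{b \mid \psi\}$ with $\psi$ enumerable, and its \emph{parameters} are
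the free variables of $\psi$ other than $b$. Classes are only notation:
$\tau \in X$ stands for $\psi(b/\tau)$, and $X = Y$ for
$\forall b\,(b \in X \liff b \in Y)$. A term $\tau$ written in place of a
class stands for $\{b \mid b = \tau\}$.

\begin{Def}[Application]
  Write $s \subseteq T$ for $\forall i < \lh(s)\; T((s)_i)$. For numbers $e,a$
  and enumerable classes $X,Y$ we define the enumerable classes
  \begin{align*}
    e \cdot a &= \{b \mid \exists s\,(s \subseteq T \land W(e,a,b,s))\},\\
    X \cdot Y &= \{b \mid \exists e\, \exists a\,
                   (e \in X \land a \in Y \land b \in e \cdot a)\}.
  \end{align*}
  The two notions agree on singletons. Application associates to the left.
\end{Def}

\begin{Lma}[Abstraction]\label{lma:abs}
  For every enumerable class $X$ and variable $a$ there is a term
  $\Lambda a.X$, whose variables are among the parameters of $X$ other than
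  $a$, such that $\HA(\La) \vdash (\Lambda a.X) \cdot a = X$.
\end{Lma}
\begin{proof}
  For enumerable $\psi$ and fresh $s$, let $\psi^s$ be the $\Sigma$-formula
  obtained by replacing each atom $T(\tau)$ by `$\tau$ is an entry of $s$'.
  Since these atoms occur only positively, $\psi^s$ is provably preserved when
  entries are added to $s$. We claim that
  \begin{align}\label{eq:finite}
    \HA(\La) \vdash \psi \liff \exists s\,(s \subseteq T \land \psi^s).
  \end{align}
  From right to left this again holds by positivity. From left to right we use
  induction on $\psi$. For an equation take $s = \seq{}$, and for $T(\tau)$
  take $s = \seq{\tau}$. For $\exists x\,\chi$ take the sequence obtained for
  a witness. For a conjunction concatenate the two sequences. For a bounded
  universal quantifier, $\HA(\La)$ proves
  \begin{align*}
    (\forall i < n\; \chi) \limp
    \exists s\,(s \subseteq T \land \forall i < n\; \chi^s)
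  \end{align*}
  by induction on $n$, concatenating in the successor step.

  If $X = \{b \mid \psi\}$, let $\Lambda a.X$ be the term that
  Proposition~\ref{prp:kleene} gives for $\psi^s$. Then
  $b \in (\Lambda a.X) \cdot a$ is equivalent to the right-hand side
  of~\eqref{eq:finite}.
\end{proof}

Note that $\Lambda a.X$ is an ordinary term of $\La$, even if $X$ is empty. We
write $\Lambda ab.X$ for $\Lambda a.\Lambda b.X$, and so on.

\subsection{Realizability and soundness}

Let $\La^+$ extend $\La$ by relation symbols, and suppose each new symbol $P$
has been assigned an $\La$-formula $F_P(z)$ with only $z$ free. These formulae
are arbitrary for now and will be chosen in section~\ref{sec:fix}.

\begin{Def}[Realizability]\label{def:real}
  For a class $X$, let $X \Rea \psi$ abbreviate
  \begin{align*}
    \exists b\,(b \in X) \land \forall b\,(b \in X \limp b \rea \psi).
  \end{align*}
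  Here the $\La$-formula $\tau \rea \psi$, for terms $\tau$ and
  $\La^+$-formulae $\psi$, is defined by recursion on the number of logical
  symbols in $\psi$, with bound variables chosen to avoid clashes:
  \begin{alignat*}{2}
    &\tau \rea \psi &\quad\text{is}\quad
      &\psi \quad\text{if $\psi$ is $\bot$ or an atomic formula of $\La$},\\
    &\tau \rea P(\vec{\rho}) &\quad\text{is}\quad
      &F_P(\seq{\tau,\vec{\rho}}) \quad\text{if $P$ is a new symbol},\\
    &\tau \rea (\psi \land \chi) &\quad\text{is}\quad
      &((\tau)_0 \rea \psi) \land ((\tau)_1 \rea \chi),\\
    &\tau \rea \exists x\,\psi &\quad\text{is}\quad
      &(\tau)_1 \rea \psi(x/(\tau)_0),\\
    &\tau \rea (\psi \limp \chi) &\quad\text{is}\quad
      &\forall a\,(a \rea \psi \limp \tau \cdot a \Rea \chi),\\
    &\tau \rea \forall x\,\psi &\quad\text{is}\quad
      &\forall x\,(\tau \cdot x \Rea \psi).
  \end{alignat*}
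  We call $\psi$ \emph{realized} if $\HA(\La) \vdash X \Rea \psi$ for some
  enumerable class $X$.
\end{Def}

By induction on $\psi$, the formula $\tau \rea \psi$ has no free variables
besides those of $\tau$ and $\psi$, and its formation commutes with
substitution of terms. For a term $\tau$, the formulae $\tau \Rea \psi$ and
$\tau \rea \psi$ are equivalent.

\begin{Lma}\label{lma:rules}
  For enumerable classes $X$ and $Y$, and $a$ not free in $\psi$ or $\chi$,
  $\HA(\La)$ proves the following.
  \begin{enumerate}
  \item If $X \Rea \chi$ for all $a$ such that $a \rea \psi$, then
    $(\Lambda a.X) \rea (\psi \limp \chi)$.
  \item If $X \Rea \psi$ for all $x$, then
    $(\Lambda x.X) \rea \forall x\,\psi$.
  \item If $X \Rea (\psi \limp \chi)$ and $Y \Rea \psi$, then
    $X \cdot Y \Rea \chi$.
  \item If $X \Rea \forall x\,\psi$, then $X \cdot \tau \Rea \psi(x/\tau)$.
  \end{enumerate}
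\end{Lma}
\begin{proof}
  Items 1 and 2 are immediate from Lemma~\ref{lma:abs}. In item 3, the class
  $X \cdot Y$ is the union of the classes $e \cdot a$ with $e \in X$ and
  $a \in Y$. There is at least one such pair, and for each of them
  $e \cdot a$ is inhabited and consists of realizers of $\chi$. Hence the same
  holds of the union. Item 4 follows likewise from
  $e \cdot \tau \Rea \psi(x/\tau)$ for $e \in X$.
\end{proof}

With these rules the usual realizers of the axioms work unchanged.

\begin{Lma}[Soundness]\label{lma:sound}
  If $\Gamma$ is a set of realized $\La^+$-sentences, then every theorem of
  $\HA(\La^+) + \Gamma$ is realized.
\end{Lma}
\begin{proof}
  The realized formulae are closed under generalisation and modus ponens by
  items 2 and 3 of Lemma~\ref{lma:rules}. The axioms other than induction are
  listed below with their realizers. The variables $a,b,f,g$ are fresh, and in
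  the two starred axioms $x$ is not free in~$\chi$.
  \[
  \renewcommand{\arraystretch}{1.15}
  \begin{array}{l@{\qquad}l}
    \psi \limp \chi \limp \psi & \Lambda ab.\,a\\
    (\psi \limp \chi \limp \theta) \limp (\psi \limp \chi)
      \limp \psi \limp \theta & \Lambda fga.\,f \cdot a \cdot (g \cdot a)\\
    \psi \limp \chi \limp \psi \land \chi & \Lambda ab.\,\seq{a,b}\\
    \psi_0 \land \psi_1 \limp \psi_i \quad (i = 0,1) & \Lambda a.\,(a)_i\\
    \bot \limp \psi & 0\\
    (\forall x\,\psi) \limp \psi(x/\tau) & \Lambda f.\,f \cdot \tau\\
    \psi(x/\tau) \limp \exists x\,\psi & \Lambda a.\,\seq{\tau,a}\\
    \forall x\,(\chi \limp \psi) \limp \chi \limp \forall x\,\psi \quad (*)
      & \Lambda fax.\,f \cdot x \cdot a\\
    \forall x\,(\psi \limp \chi) \limp (\exists x\,\psi) \limp \chi \quad (*)
      & \Lambda fa.\,f \cdot (a)_0 \cdot (a)_1\\
    x = y \limp \psi(z/x) \limp \psi(z/y) & \Lambda ab.\,b\\
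    x = x \text{ and the defining equations} & 0\\
    \fS x = 0 \limp \bot \text{ and } \fS x = \fS y \limp x = y
      & \Lambda a.\,0
  \end{array}
  \]
  In each line beginning with $\Lambda$ one assumes that the abstracted
  variables realize the successive antecedents, checks the body by
  Definition~\ref{def:real} or items 3 and 4, and abstracts by items 1 and 2.
  In the second line, for example, let
  $f \rea (\psi \limp \chi \limp \theta)$, $g \rea (\psi \limp \chi)$ and
  $a \rea \psi$. Item 3 gives $f \cdot a \Rea (\chi \limp \theta)$ and
  $g \cdot a \Rea \chi$, and then $f \cdot a \cdot (g \cdot a) \Rea \theta$.
  Now apply item 1 three times.

  For the induction axiom
  $\psi(0) \limp \forall x\,(\psi(x) \limp \psi(\fS x)) \limp
  \forall x\,\psi(x)$, consider the enumerable class
  \begin{align*}
    Z(x) = \{b \mid \exists s\,((s)_0 = a \land (s)_x = b \land
    \forall i < x\; (s)_{i+1} \in f \cdot i \cdot (s)_i)\}.
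  \end{align*}
  Provably $Z(0) = \{a\}$ and $Z(\fS x) = f \cdot x \cdot Z(x)$. Suppose that
  $a \rea \psi(0)$ and $f \rea \forall x\,(\psi(x) \limp \psi(\fS x))$. By
  items 4 and 3, $Z(x) \Rea \psi(x)$ implies $Z(\fS x) \Rea \psi(\fS x)$. As
  these are $\La$-formulae, induction in $\HA(\La)$ gives $Z(x) \Rea \psi(x)$
  for all $x$. Hence $\Lambda afx.\,Z(x)$ realizes the axiom.
\end{proof}

\subsection{Realizability and truth}

The existential case of the next lemma is the reason for allowing many values.

\begin{Lma}\label{lma:self}
  For each $\psi$ among $\varphi_0,\dotsc,\varphi_m$ there is an enumerable
  class $C_\psi$, with parameters among the free variables of $\psi$, such
  that $\HA(\La)$ proves
  \begin{align*}
    \textup{(i)}\quad \exists a\,(a \rea \psi) \limp \psi,
    \qquad\qquad
    \textup{(ii)}\quad \psi \limp C_\psi \Rea \psi.
  \end{align*}
\end{Lma}
\begin{proof}
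  By induction on $\psi$. Note that, by (i), $X \Rea \psi$ implies $\psi$ for
  any class $X$.
  \begin{itemize}
  \item If $\psi$ is atomic or $\bot$, take $C_\psi = \{0\}$.
  \item If $\psi$ is $\chi \land \theta$, take
    $C_\psi = \{\seq{b,c} \mid b \in C_\chi \land c \in C_\theta\}$. Both
    claims follow componentwise.
  \item If $\psi$ is $\chi \limp \theta$, take
    $C_\psi = \{\Lambda b.C_\theta\}$ with $b$ fresh. For (i), assume
    $a \rea \psi$ and $\chi$. Then $C_\chi \Rea \chi$, so
    $a \cdot C_\chi \Rea \theta$, and $\theta$ follows. For (ii), assume
    $\psi$. If $b \rea \chi$ then $\chi$ holds, hence $\theta$, hence
    $C_\theta \Rea \theta$. Thus $(\Lambda b.C_\theta) \rea \psi$.
  \item If $\psi$ is $\forall x\,\chi$, take $C_\psi = \{\Lambda x.C_\chi\}$.
    For (i), $a \rea \psi$ gives $a \cdot x \Rea \chi$, and so $\chi$, for all
    $x$. For (ii), $\psi$ gives $C_\chi \Rea \chi$ for all $x$, so
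    $(\Lambda x.C_\chi) \rea \psi$.
  \item If $\psi$ is $\exists x\,\chi$, where $\chi$ is $\varphi_i$, take
    \begin{align*}
      C_\psi = \{c \mid \exists x\, \exists b\,(c = \seq{x,b} \land
      T(\seq{i,\vec{x}_i}) \land b \in C_\chi)\}.
    \end{align*}
    For (i), $a \rea \psi$ means $(a)_1 \rea \chi(x/(a)_0)$, which gives
    $\chi(x/(a)_0)$ and so $\psi$. For (ii), by~\eqref{eq:T} the members of
    $C_\psi$ are the pairs $\seq{x,b}$ such that $\chi$ holds of $x$ and
    $b \in C_\chi$. Whenever $\chi$ holds of $x$ we have $C_\chi \Rea \chi$.
    So every member of $C_\psi$ realizes $\psi$, and $C_\psi$ is inhabited if
    $\psi$ holds.\qedhere
  \end{itemize}
\end{proof}

\section{Accessibility forms}
\label{sec:acc}

Let $Q$ be a new unary relation symbol. The \emph{conjunctive} formulae are
generated from arbitrary $\La$-formulae and the atoms $Q(\tau)$ by $\land$,
$\forall$ and implications with antecedent in $\La$. For a formula $F(w)$ we
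write $\Psi(F)$ for the result of replacing each $Q(\tau)$ in $\Psi$ by
$F(\tau)$. Conjunctive formulae can be brought into accessibility form.

\begin{Lma}\label{lma:nf}
  Let $\Psi$ be conjunctive, with free variables among $\vec{z}$, and let $w$
  be fresh. There are $\La$-formulae $A(\vec{z})$ and $B(\vec{z},w)$ such
  that, for every $\La$-formula $F(w)$,
  \begin{align*}
    \HA(\La) \vdash \Psi(F) \liff A \land \forall w\,(B \limp F(w)).
  \end{align*}
\end{Lma}
\begin{proof}
  Define $A$ and $B$ by the following recursion, where $\chi \in \La$ and
  $A_j,B_j$ belong to $\Psi_j$.
  \[
  \begin{array}{c|ccccc}
    \Psi & \chi & Q(\tau) & \Psi_0 \land \Psi_1 & \forall y\,\Psi_0
         & \chi \limp \Psi_0\\ \hline
    A & \chi & 0 = 0 & A_0 \land A_1 & \forall y\,A_0 & \chi \limp A_0\\
    B & \bot & w = \tau & B_0 \lor B_1 & \exists y\,B_0 & \chi \land B_0
  \end{array}
  \]
  In each column the equivalence follows from the induction hypothesis by
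  intuitionistic logic with equality.
\end{proof}

\begin{Lma}[cf.\ {\cite[\S1]{Arai15}}]\label{lma:path}
  For every conjunctive $\Psi$ with only $z$ free there is an $\La$-formula
  $F(z)$ such that $\HA(\La) \vdash F(z) \liff \Psi(F)$.
\end{Lma}
\begin{proof}
  Take $A(z)$ and $B(z,w)$ from Lemma~\ref{lma:nf}. A \emph{path from $z$} is
  a coded sequence $\seq{z_0,\dotsc,z_n}$ with $z_0 = z$ and $B(z_i,z_{i+1})$
  for all $i < n$. Let $F(z)$ say that the last entry of every path from $z$
  satisfies $A$. A path from $z$ is either $\seq{z}$ or consists of $z$
  followed by a path from some $w$ with $B(z,w)$, and its length decides which
  case holds. Conversely, all such sequences are paths from $z$. Hence $F(z)$
  is equivalent to $A(z) \land \forall w\,(B(z,w) \limp F(w))$, and so to
  $\Psi(F)$.
\end{proof}

\section{Fixpoint theories}
\label{sec:fix}

Now let $\La^+$ be $\La$ with a new symbol $\I_\Phi$ for each strictly
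positive operator form $\Phi(P;\vec{x})$ in $\La \cup \{P\}$, and let
$\IID1[\La]$ be $\HA(\La^+)$ with the axioms~\eqref{eq:fix} for these symbols.
It remains to choose the formulae $F_{\I_\Phi}$ of Definition~\ref{def:real}
so that these axioms are realized.

For $\psi$ in $\La \cup \{P\}$, define $\tau \rea_Q \psi$ by the clauses of
Definition~\ref{def:real}, with the placeholder $Q$ in the role of $F_P$.

\begin{Lma}\label{lma:conj}
  If $P$ occurs only strictly positively in $\psi$, then $\tau \rea_Q \psi$ is
  conjunctive for every term $\tau$.
\end{Lma}
\begin{proof}
  By induction on the number of logical symbols in $\psi$. Atoms and $\bot$
  give $\La$-formulae or atoms $Q(\seq{\tau,\vec{\rho}})$. The cases of
  $\land$ and $\exists$ follow at once from the induction hypothesis, as the
  clause for $\exists$ introduces no quantifier. If $\psi$ is
  $\chi \limp \theta$ or $\forall x\,\theta$, then $\tau \rea_Q \psi$ is,
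  respectively,
  \begin{gather*}
    \forall a\,\bigl(a \rea_Q \chi \limp \exists b\,(b \in \tau \cdot a) \land
      \forall b\,(b \in \tau \cdot a \limp b \rea_Q \theta)\bigr),\\
    \forall x\,\bigl(\exists b\,(b \in \tau \cdot x) \land
      \forall b\,(b \in \tau \cdot x \limp b \rea_Q \theta)\bigr).
  \end{gather*}
  Here $b \rea_Q \theta$ is conjunctive by the induction hypothesis. The
  formulae $b \in \tau \cdot a$ and $b \in \tau \cdot x$ are in $\La$, and so
  is $a \rea_Q \chi$, because $P$ does not occur in the antecedent $\chi$.
\end{proof}

\begin{Def}\label{def:F}
  For a strictly positive operator form $\Phi(P;\vec{x})$, let $F_{\I_\Phi}$
  be the fixpoint that Lemma~\ref{lma:path} gives for the conjunctive formula
  \begin{align*}
    \forall a\,\forall \vec{x}\,
    (z = \seq{a,\vec{x}} \limp a \rea_Q \Phi(P;\vec{x})).
  \end{align*}
\end{Def}

\begin{Thm}\label{thm:real}
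  With this choice, every theorem of $\IID1[\La]$ is realized.
\end{Thm}
\begin{proof}
  Replacing $Q$ by $F_{\I_\Phi}$ in $a \rea_Q \Phi(P;\vec{x})$ gives exactly
  $a \rea \Phi(\I_\Phi;\vec{x})$, since the two formulae are built by the same
  clauses. Also, $a \rea \I_\Phi(\vec{x})$ is $F_{\I_\Phi}(\seq{a,\vec{x}})$.
  The fixpoint property of $F_{\I_\Phi}$ at $z = \seq{a,\vec{x}}$ therefore
  yields
  \begin{align*}
    \HA(\La) \vdash
    a \rea \I_\Phi(\vec{x}) \liff a \rea \Phi(\I_\Phi;\vec{x}).
  \end{align*}
  So $\Lambda \vec{x}.\,\seq{\Lambda a.a,\Lambda a.a}$
  realizes~\eqref{eq:fix}, and Lemma~\ref{lma:sound} applies.
\end{proof}

\section{Conclusion}
\label{sec:conc}

\begin{Thm}\label{thm:main}
  $\IID1[\La]$ is conservative over $\HA(\La)$. In particular, $\IID1$ is
  conservative over $\HA$.
\end{Thm}
\begin{proof}
  Given a sentence $\varphi$ of $\La$, use it to define $T$ as in
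  section~\ref{sec:real}. Then
  \begin{align*}
    \IID1[\La] \vdash \varphi
    &\;\Rightarrow\; \HA(\La) \vdash X \Rea \varphi \text{ for some $X$}
      &&\text{Theorem~\ref{thm:real}}\\
    &\;\Rightarrow\; \HA(\La) \vdash \exists a\,(a \rea \varphi)
      &&\text{Definition~\ref{def:real}}\\
    &\;\Rightarrow\; \HA(\La) \vdash \varphi
      &&\text{Lemma~\ref{lma:self}.}
  \end{align*}
  For the second claim let $\La$ have no extra relation symbols. Then
  $\IID1[\La]$ contains $\IID1$, and $\HA(\La)$ is a definitional extension of
  $\HA$.
\end{proof}

Arai's result for finite iterations follows without further construction.

\begin{Cor}\label{cor:iter}
  Each $\IID{n+1}$ is conservative over $\IID{n}$, and hence over $\HA$.
\end{Cor}
\begin{proof}
  Let $\La$ be the language of $\IID{n}$, and let $\varphi$ be an
  $\La$-sentence derived in $\IID{n+1}$. Let $\gamma$ be the conjunction of
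  the fixpoint axioms of $\IID{n}$ used in the derivation. Then $\IID1[\La]$
  proves the $\La$-sentence $\gamma \limp \varphi$. By Theorem~\ref{thm:main}
  so does $\HA(\La)$, and thus $\IID{n} \vdash \varphi$.
\end{proof}

In comparison with~\cite{GOL}, Lemmas~\ref{lma:nf} and~\ref{lma:path} take the
place of the hierarchy of almost negative formulae, its normal forms and
satisfaction predicates, and the diagonal lemma. Lemmas~\ref{lma:abs}
and~\ref{lma:self} take the place of the theories with partial terms and the
conservation theorem of~\cite{BS}. The two replacements are compatible because
Lemma~\ref{lma:path} puts no restriction on the $\La$-formulae in $\Psi$. The
application relation contains all subformulae of $\varphi$ and need not be
almost negative, but it is simply absorbed into $A$ and $B$.

It is also important that $e \cdot a \Rea \psi$ constrains only the values that
are returned. For many-valued oracles one usually demands in addition that
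every branch of the computation halts, as in~\cite{Kihara}. Since there may be
infinitely many witnesses to branch over, this is a well-foundedness
condition, which in general cannot be expressed in arithmetic. The weaker
demand is first-order, and Lemma~\ref{lma:rules} shows that it suffices for
intuitionistic logic.

\end{document}
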